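# Exact Phase Diagram and Stability of Solitons in Trapped Spinor Bose–Einstein Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the phase diagram of the lowest dark-bright-bright (DBB), dark-dark-bright (DDB) and dark-dark-dark (DDD) solitons of a harmonically trapped $F=1$ condensate, for every trap frequency and every nonzero spin interaction compatible with a stable gas. Each soliton is unique up to symmetry. It exists on a single interval of the quadratic Zeeman shift $q$, whose ends are given by scalar Schrödinger eigenvalues. We then determine the stability of the polar DBB soliton in weak traps. For antiferromagnetic interactions, the branch with opposite signs of the $m_F=\pm1$ components is spectrally stable if $c_1/c_0<q(3\mu-4q)/[2(\mu-2q)^2]$, and exponentially unstable if the inequality is reversed. The instability reported earlier in the polar phase concerns the branch with equal signs.

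## I. Introduction

Spin-1 Bose–Einstein condensates support three-component solitary waves, and DBB and DDB solitons have been observed in elongated traps [1]. The conditions for their existence and stability depend on the spin interaction $c_1$ and on the quadratic Zeeman (QZ) shift $q$.

Katsimiga, Mistakidis, Schmelcher and Kevrekidis [2] mapped these conditions by numerical continuation and Bogoliubov–de Gennes (BdG) analysis, mainly at trap frequency $\Omega=0.1$, chemical potential $\mu=2$ and $c_1/c_0=\pm0.005$. They found, in particular, that the polar DBB soliton of the antiferromagnetic gas is unstable. For the uniform polar gas, Liu, Gou and Takeuchi [3] minimized the soliton energy numerically. They identified antiferromagnetic, broken-axisymmetry and ferromagnetic cores, and obtained two boundaries by linearizing about the dark soliton. Panagos et al. [4] recently simulated untrapped solitons with the energetically preferred relative phase.

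Rigorous results concern trapped ground states [5], two-component states near the linear limit [6], and the untrapped two-component system [7,8]. The motion of trapped dark-bright solitons has been described adiabatically [9,10]. That description does not exclude a collision of the soliton's anomalous mode with a mode of the cloud, which is the source of oscillatory instabilities.

Here we prove an existence diagram for the full trapped spin-1 equations, with no restriction on the strength of the trap. We also prove a sharp stability criterion for the polar DBB soliton in weak traps. Its proof excludes all mode collisions by removing the center-of-mass motion exactly.

The paper is arranged as follows. Section II introduces the model. Section III derives the phase diagram, Sec. IV treats stability, and Sec. V summarizes the results and their limits.

## II. Spinor setup and magnetization measures

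We scale the spin-independent coupling $c_0>0$ to one and write $c=c_1/c_0$. Throughout, $c>-1$, $c\neq0$ and $\mu>3\Omega/2$. In the frame rotating at frequency $\mu$, the equations of Ref. [2] are $i\partial_t\Psi_m=\delta E/\delta\Psi_m^*$, where

$$
E=\int\Big\{\sum_m\Big[\tfrac12|\Psi_m'|^2+(V-\mu+qm^2)|\Psi_m|^2\Big]+\frac{1+c}{2}n^2-\frac c2\,|\Psi_0^2-2\Psi_{+1}\Psi_{-1}|^2\Big\}dx. \tag{1}
$$

Here $V=\Omega^2x^2/2$ and $n=\sum_m|\Psi_m|^2$. We set $H_0=-\frac12\partial_x^2+V$. The symmetries we use are the global phase, spin rotations about the $z$ axis, and the exchange $\Psi_{+1}\leftrightarrow\Psi_{-1}$.

Following Ref. [3], we write real states as $\Psi_0=a$, $\Psi_{\pm1}=(b\pm y)/\sqrt2$. The magnetization is then $M_z=2\int by/\int n$, and the stationary equations are

$$
Ka=0,\qquad (K+q)y=0,\qquad (J+q)b=0, \tag{2}
$$

$$
K=H_0-\mu+n+2cb^2,\qquad J=H_0-\mu+n+2c(a^2+y^2).
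$$

A state is *in-phase* if $y=0$ and *anti-phase* if $b=0$. In both cases we call it *planar*. The two kinds have $M_z=0$, but for $a\ne0$ no symmetry relates them.

Let $X_{jk}$ be the class of complex finite-energy fields in which $\Psi_0$ has parity $(-1)^j$ and $\Psi_{\pm1}$ have parity $(-1)^k$. The dynamics preserves each class. DBB, DDB and DDD solitons belong to $X_{10}$, $X_{01}$ and $X_{11}$, respectively. A minimizer of $E$ in one of these classes is called *fundamental*.

## III. Phase diagram of nonlinear excitations

### A. Scalar reference states

For an even potential $U$, let $\lambda_0(U)<\lambda_1(U)$ be the two lowest eigenvalues of $H_0+U$. They are the lowest even and the lowest odd eigenvalue.

For $k=0,1$ and $\nu>(k+\frac12)\Omega$, the equation $H_0f+f^3=\nu f$ has exactly one decaying solution $f_k^\nu$ of parity $(-1)^k$ that is positive on $x>0$. It increases continuously, strictly and without bound with $\nu$. These are standard consequences of convexity and comparison on the half-line [11]. For smaller $\nu$ we set $f_k^\nu=0$.

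With $g=1+2\min(c,0)$, define the thresholds $q^\pm$ of the class $X_{jk}$ by

$$
q^+=\mu-\lambda_k\big(g\,(f_j^\mu)^2\big),\qquad \lambda_j\big((f_k^{\mu-q^-})^2\big)=\mu. \tag{3}
$$

By monotonicity the second equation has exactly one root. This root does not depend on $c$.

### B. Phase diagram of solitonic excitations

**Theorem 1.** *Fix one of the three classes, and exclude $q=0$ in the DDD class. The fundamental state exists and is unique up to symmetry. It has $\Psi_{\pm1}=0$ exactly when $q\ge q^+$, and $\Psi_0=0$ exactly when $q\le q^-$. For $q^-<q<q^+$ none of its three components vanishes on $x>0$. Moreover:*

*(a) The interval $(q^-,q^+)$ is nonempty in the DBB class, where $q^->0$, and in the DDB class, where $q^-<0$. In the DDD class $q^-=0$, and the interval is nonempty exactly when $c<0$.*

*(b) For $c>0$ the soliton is anti-phase and independent of $c$.*

*(c) For $c<0$, let $(a_\circ,0,b_\circ)$ minimize $E$ among in-phase states of the class. The soliton equals this state unless*

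$$
\lambda_k(a_\circ^2+g\,b_\circ^2)<\mu-q, \tag{4}
$$

*in which case $M_z\neq0$. DBB and DDB solitons are magnetized near $q^-$ and unmagnetized near $q^+$. DDD solitons are unmagnetized.*

*Proof.* The quartic part of $E$ is at least $[1+\min(c,0)]n^2/2$ and $V$ is confining. Hence minimizers exist, and minimizing sequences are precompact in the energy space.

*Reduction to real states.* We redistribute the moduli, as in Ref. [5]. On $x>0$ put $a=|\Psi_0|$ and

$$
\begin{aligned}
&y=(|\Psi_{+1}|^2+|\Psi_{-1}|^2)^{1/2},\quad b=0 &&(c>0),\\
&\sqrt2\,y=\big||\Psi_{+1}|-|\Psi_{-1}|\big|,\quad \sqrt2\,b=|\Psi_{+1}|+|\Psi_{-1}| &&(c<0),
\end{aligned}
$$

and extend by parity. The density and the QZ energy are unchanged, and the kinetic energy does not increase. The last term of Eq. (1) does not increase either, because

$$
\big||\Psi_0|^2-2|\Psi_{+1}\Psi_{-1}|\big|\le|\Psi_0^2-2\Psi_{+1}\Psi_{-1}|\le n .
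$$

It therefore suffices to minimize over real triples $(a,y,b)$, with $b=0$ if $c>0$.

*A criterion for minimality.* Let $(a,y,b)$ solve Eq. (2), and let $(\hat a,\hat y,\hat b)$ be any real triple in the class. Put $d_1=\hat a^2+\hat y^2-a^2-y^2$ and $d_2=\hat b^2-b^2$. Expanding the quartic term gives the exact identity

$$
\hat E-E=\langle\hat a,K\hat a\rangle+\langle\hat y,(K+q)\hat y\rangle+\langle\hat b,(J+q)\hat b\rangle+\tfrac12\int\big[d_1^2+2(1+2c)d_1d_2+d_2^2\big]. \tag{5}
$$

The last integrand is positive definite: $|1+2c|<1$ for $c<0$, and $d_2=0$ for $c>0$. A solution is thus a minimizer if

$$
K\ge0\ \text{in parity }j,\qquad K+q\ge0\ \text{and, for }c<0,\ J+q\ge0\ \text{in parity }k. \tag{6}
$$

Conversely, a minimizer that is nonnegative on $x>0$ satisfies (6). Each nonzero component is positive there, so it is the lowest eigenfunction of its parity. For a vanishing component, (6) is the second-variation condition.

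*Uniqueness.* By Eq. (5), two such minimizers have $d_1=d_2=0$. Their components $a$ and $y$ are then multiples of the same two lowest eigenfunctions. If $j\ne k$, exactly one of these eigenfunctions vanishes at the origin, so $d_1=0$ fixes both multiples. If $j=k$ and $q\neq0$, at most one of $K$, $K+q$ has a kernel in that parity, with the same conclusion.

A complex minimizer gives equality at each step of the reduction. Equality in the kinetic term makes the phases constant on $x>0$. Equality in the spin term fixes $2\arg\Psi_0-\arg\Psi_{+1}-\arg\Psi_{-1}$ when all components are present, and forces $|\Psi_{+1}|=|\Psi_{-1}|$ if $c>0$. Only the symmetries remain.

*Thresholds.* The only candidate with $y=b=0$ is $a=f_j^\mu$. It satisfies (6) exactly when $q\ge q^+$.

If $a=0$ and $c>0$, then $y=f_k^{\mu-q}$. If $a=0$ and $c<0$, the energy is symmetric under $y\leftrightarrow b$, so uniqueness gives $y=b$ and $(1+c)n=(f_k^{\mu-q})^2$. In both cases $K=H_0-\mu+(f_k^{\mu-q})^2$, and (6) holds exactly when $q\le q^-$.

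Between the thresholds, $a\neq0$ and $(y,b)\ne0$. For $c>0$ this proves (b). For $c<0$ the reduction gives $b\ge y$, so $\Psi_{+1}>0$ and $\Psi_{-1}\ge0$ on $x>0$. At a positive zero of $\Psi_{-1}$ its equation would give $\Psi_{-1}''=2c\Psi_0^2\Psi_{+1}<0$, which is impossible at a minimum.

For $j\neq k$, uniqueness prevents the two outer ranges from meeting, so $q^-<q^+$. The other statements in (a) follow from $\lambda_k((f_k^\nu)^2)=\nu$, from $\lambda_0<\lambda_1$, and from strict monotonicity of $\lambda_k$ in the potential.

Finally, the same argument with $y=0$ shows that $(a_\circ,0,b_\circ)$ is unique. Inequality (4) is the only way in which it can violate (6). Compactness and uniqueness make all these minimizers continuous in $q$. At $q^-$ we have $y=b\ne0$. At $q^+$ the reverse of (4) holds strictly, because $g<1$. In the DDD class, $q>0$ makes $K+q$ positive on odd functions, so $y=0$. This proves (c). ∎

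### C. Boundaries in weak traps

**Proposition 2.** *As $\Omega\to0$ at fixed $\mu$, the thresholds have the following limits, where $p=(\sqrt{1+8g}-1)/2$.*

| Soliton | $\lim q^-$ | $\lim q^+$, $c>0$ | $\lim q^+$, $c<0$ |
|---|---|---|---|
| DBB | $0$ | $\mu/2$ | $\mu(1-p/2)$ if $g>0$; $-2c\mu$ if $g\le0$ |
| DDB | $-\mu$ | $0$ | $-2c\mu$ |
| DDD | $0$ | $0$ | $-2c\mu$ |

*Proof.* Let $f=f_j^\nu$. The maximum principle gives $f^2\le\nu$, and $H_0+f^2-\nu\ge0$ on $x>0$. Take points $x_\Omega\to\infty$ with $V(x_\Omega)\to V_\infty<\infty$. A subsequence of the translates $f(x_\Omega+\cdot)$ converges to a bounded nonnegative solution of $-\frac12f''+f^3=(\nu-V_\infty)f$ on the line.

This limit obeys $f^2\le(\nu-V_\infty)_+$, so it is concave and hence constant. If $\nu>V_\infty$, nonnegativity of the limiting operator excludes zero. Thus the limit is $f^2=(\nu-V_\infty)_+$. Near the origin it follows that $f_0^\nu\to\sqrt\nu$ and $f_1^\nu\to\sqrt\nu\tanh\sqrt\nu x$.

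Since $g\le1$, we have $V+g(\nu-V)_+\ge g\nu$. Test functions and a partition of unity now show that $\lambda_k(gf^2)$ tends to the bottom of the spectrum, in parity $k$, of $-\frac12\partial_x^2+g(\lim f)^2$. This bottom is the Pöschl–Teller level $\nu p/2$ if $(j,k)=(1,0)$ and $g>0$. In the other cases it is $g\nu$. Insert these values in Eq. (3) and use monotonicity in $\nu$. ∎

The limiting upper DBB boundaries are those obtained for the uniform gas in Ref. [3]. The magnetized DBB state of Theorem 1(c) is the trapped counterpart of the ferromagnetic core found there, and it is absent from the diagram of Ref. [2].

Reference [2] also reports that the easy-axis DDB soliton becomes a two-component dark-bright state near $q=-0.515$. No exact state of that kind exists, because $c\Psi_0^2\Psi_{+1}^*$ is a source for $\Psi_{-1}$. All three components persist down to $q^-$, which tends to $-\mu$ in weak traps.

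## IV. Stability analysis of spinor solitons

Perturb a real state $\varphi=(a,y,b)$ by $u+iv$, and put $s=(a,y,-b)$. The BdG problem is $\mathcal L_+u=\omega v$, $\mathcal L_-v=\omega u$, where

$$
\begin{aligned}
\mathcal L_+&=\operatorname{diag}(K,K+q,J+q)+2(1+c)\varphi\varphi^T-2c\,ss^T,\\
\mathcal L_-&=\operatorname{diag}(J,J+q,K+q)-2c\,ss^T.
\end{aligned}
$$

The state is *spectrally stable* if every $\omega$ is real. It is *exponentially unstable* if some $\omega^2<0$. We write $\operatorname{ind}$ for the number of negative eigenvalues.

Two standard facts apply in each invariant block. If both operators are nonnegative, all $\omega$ are real. If one is positive definite and the other has a negative direction, there is an $\omega^2<0$. For $\mathcal L_+>0$, for example, it is the lowest eigenvalue of $\mathcal L_+^{1/2}\mathcal L_-\mathcal L_+^{1/2}$.

For a planar state write $\phi=(a,z)$, where $z$ is the nonzero one of $y$ and $b$, and put $\phi^\perp=(z,-a)$. Set $(\gamma,\sigma)=(0,1)$ for anti-phase states and $(\gamma,\sigma)=(c,-1)$ for in-phase states. With $Q=q+2\gamma(a^2-z^2)$ and $D=\operatorname{diag}(K,K+Q)$, we have $D\phi=0$. The in-plane blocks of $\mathcal L_+$ and $\mathcal L_-$ are

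$$
A=D+2\phi\phi^T+4\gamma az\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad B=D+2\sigma c\,\phi^\perp\phi^{\perp T}. \tag{7}
$$

The out-of-plane pair is $(K+q+2cn,\,K+q)$ for anti-phase states and $(K+q,\,K+Q)$ for in-phase states. Planar solitons are understood to have $a,z>0$ on $x>0$.

### A. DDB, DBB and DDD solitons in arbitrary traps

**Theorem 3.** *Let $\Omega>0$ be arbitrary.*

*(a) Each fundamental soliton is orbitally stable within its class. For unrestricted perturbations, $\operatorname{ind}\mathcal L_\pm\le m$, where $m$ is its number of dark components.*

*(b) For $c<0$, every anti-phase DBB or DDB soliton is exponentially unstable. For $c>0$, an in-phase one is exponentially unstable whenever $A>0$ within its class. This holds for small $c$ on the branch continued from $c=0$ at any fixed $q\in(q^-,q^+)$.*

*(c) In-phase DBB solitons with $q<0$ and in-phase DDB solitons with $q>0$ are exponentially unstable.*

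*Proof.* (a) The flow conserves $E$, minimizing sequences are precompact, and the minimizers form one or two compact orbits of the phase symmetries. The Cazenave–Lions argument [12] gives orbital stability.

Minimality gives $\mathcal L_\pm\ge0$ in the class. In the complementary block all parities are reversed. There, impose the $m$ conditions that the perturbations of the dark components vanish at $x=0$. Such a perturbation can be reflected from $x>0$ into the class without changing the quadratic form, which is therefore nonnegative.

(b) Within the class, $D\ge0$ and its kernel is spanned by $(a,0)$ and $(0,z)$. If $\sigma c<0$, the form of $B$ on $(a,0)$ equals $-2|c|\int a^2z^2<0$. If $\gamma=0$, then $A=D+2\phi\phi^T>0$, since $a^2$ and $z^2$ are linearly independent. For in-phase states this positivity holds at $c=0$ and persists for small $c$ by the implicit function theorem.

(c) Use the out-of-plane pair. For a DBB state, $K+Q>0$ on odd functions, while $(K+q)a=qa$. For a DDB state, $K\ge0$, so $K+q>0$. The odd zero mode $z$ of $K+Q$ lies above a negative even eigenvalue. ∎

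Part (a) proves, as an upper bound, the count of anomalous modes observed in Ref. [2]. Part (c) accounts for the destabilizations found there at $q=0$ in the ferromagnetic gas.

The polar DBB solitons of Ref. [2] were seeded with equal bright profiles, so they are in-phase, and (b) gives the mechanism of their instability. The end point of that branch confirms the identification. With $g$ replaced by $1+2c$, the formula $\mu(1-p/2)$ gives $0.993$ at $\mu=2$, $c=0.005$, against the reported $0.994$. The anti-phase branch ends instead near $\mu/2=1$.

### B. Polar DBB solitons

We now allow all perturbations of the planar DBB state with the preferred sign, $\sigma c>0$. This state minimizes $E$ among the planar states of that kind in $X_{10}$.

**Theorem 4.** *Fix $\mu>0$ and $0<q<\mu/2$, and set*

$$
c_*=\frac{q\,(3\mu-4q)}{2(\mu-2q)^2}. \tag{8}
$$

*(a) Fix $c>0$. For all sufficiently small $\Omega$, the anti-phase DBB soliton is spectrally stable if $c<c_*$ and exponentially unstable if $c>c_*$.*

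*(b) There is $\delta>0$ such that the in-phase DBB soliton is spectrally stable whenever $-\delta<c<0$ and $\Omega<\delta$.*

For $\mu=2$ and $c=0.005$, the stable range in the weak-trap limit is $0.0066<q<1$. This is nearly the whole range in which Ref. [2] found the in-phase state unstable.

The anti-phase sector is equivalent to a Rabi-coupled mixture, and the condition that fixes $c_*$ below is the energetic stability condition of its relative-phase wall. The small-$q$ limit $q=2c\mu/3$ is due to Son and Stephanov [13]. Approximate and numerical extensions appear in Ref. [14]. In the trap, it is the energetically stable wall that is dynamically unstable.

We prove both parts in the limit $(\Omega,\gamma)\to(0,0)$, noting that $\gamma=0$ in (a). The positive constants $C$ and $\delta$ may change from line to line but are uniform in this limit. Two lemmas are needed.

**Lemma 5.** *Let $B$ be invertible with $\operatorname{ind}B=1$, and let $A$ have a negative direction. Suppose that*

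$$
M[u,v]=\langle u,Au\rangle+\langle v,Bv\rangle-2\Omega\langle u,v\rangle
$$

*has index at most one. Then every eigenfrequency of $Au=\omega v$, $Bv=\omega u$ is real.*

*Proof.* Completing the square in $v$ gives $\operatorname{ind}M=\operatorname{ind}B+\operatorname{ind}T$, where $T=A-\Omega^2B^{-1}$. Hence $T\ge0$.

A mode with nonreal $\omega$ satisfies $Tu=(\omega^2-\Omega^2)B^{-1}u\neq0$, so $\langle u,Tu\rangle>0$. Thus $\omega^2$ is real, and therefore negative. It follows that $\langle u,B^{-1}u\rangle<0$ and $\langle u,Au\rangle>0$.

Since $B^{-1}$ has index one, it is nonnegative on the $B^{-1}$-orthogonal complement of $u$. So is $A=T+\Omega^2B^{-1}$. That complement is also $A$-orthogonal to $u$. Hence $A\ge0$, a contradiction. ∎

Write $\phi=r(\sin\theta,\cos\theta)$ and $n=r^2$. The stationary equations give

$$
Kr=-r\big(\tfrac12\theta'^2+Q\cos^2\theta\big),\qquad (n\theta')'=-Qn\sin2\theta, \tag{9}
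$$

$$
\Pi(x):=\Omega^2\!\int_x^\infty\! x'n\,dx'=\tfrac12n^2(1+\gamma\sin^22\theta)+n\theta'^2-\tfrac12n(\ln r)''. \tag{10}
$$

Equation (10) is the momentum balance. Both sides vanish at infinity and have derivative $-V'n$.

Put $\kappa=\sqrt{2q}$, $\ell=(\ln\Omega)^2$ and $I=[-\ell,\ell]$. A subscript $0$ will refer to the uniform dark-bright soliton [9],

$$
\phi_0=\big(\sqrt\mu\tanh\kappa x,\ \sqrt{\mu-\kappa^2}\operatorname{sech}\kappa x\big),\qquad n_0=\mu-\kappa^2\operatorname{sech}^2\kappa x,\qquad \Pi_0=\mu^2/2 .
$$

**Lemma 6.** *As $(\Omega,\gamma)\to(0,0)$:*

*(i) $\phi-\phi_0\to0$ in $C^2(I)$.*

*(ii) On $[0,\ell]$, $\phi-(\sqrt\mu,0)$ and its first two derivatives are bounded by $C(e^{-\delta x}+\Omega^2\ell^2)$.*

*(iii) Uniformly on $x\ge\ell$, $\cos\theta$ and $\theta'$ are smaller than any power of $\Omega$, and $n\theta'^2+n^3\cos^2\theta=o(\Pi)$.*

*Proof.* The maximum principle gives $n\le\mu/(1+\gamma)$, so $Q\to q$ uniformly. As in Theorem 1, $K\ge0$ on odd functions and $K+Q\ge0$ on even ones.

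Consider a limit of translates by $x_\Omega\to\infty$ with $x_\Omega\le2\ell$. It is a bounded nonnegative solution on the line, with $K\ge0$. Testing $(K+q)z=0$ against $ze^{-2\epsilon|x|}$, with $\epsilon^2<2q$, gives $z=0$. Then $a=\sqrt\mu$, as in Proposition 2.

Any untranslated limit therefore tends to $(\sqrt\mu,0)$ at $+\infty$. Its component $z$ is nonzero. Otherwise $a=\sqrt\mu\tanh\sqrt\mu x$, and $K+q$ would have the eigenvalue $q-\mu/2<0$.

For $f=a$ and $f=z$ in this limit, multiply $f''/f-f_0''/f_0=2(n-n_0)$ by $f^2-f_0^2$ and integrate. The boundary terms vanish, and the sum is

$$
\sum_f\int_0^\infty(f^2+f_0^2)\Big(\frac{f'}{f}-\frac{f_0'}{f_0}\Big)^2+2\int_0^\infty(n-n_0)^2=0 .
$$

The limit is thus $\phi_0$. Together with the translated limits, this proves (i).

For a large fixed $x_1$, we now have $z''\ge qz$ on $[x_1,2\ell]$. There $d=\sqrt\mu-a$ satisfies

$$
d''=2a(a+\sqrt\mu)\,d-2\big[V+(1+2\gamma)z^2\big]a .
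$$

Comparison with exponentials gives (ii), with the derivatives bounded through the equations. It also gives $z(\ell)\le Ce^{-\delta\ell}$.

For (iii), put $N(x)=\int_x^\infty n$, so that $N\le\Pi/\Omega^2$ for $x\ge1$. By Eq. (9), $n\theta'=\int_x^\infty Qn\sin2\theta>0$. Hence on $x\ge\ell$,

$$
\cos\theta\le Ce^{-\delta\ell},\qquad n\theta'\le CN\cos\theta .
$$

Where $V\le\mu$, Harnack's inequality bounds $a'/a$. Where $V\ge\mu$, both $a$ and $z$ are convex and decreasing. Thus $a'/a\le C$ and $|n'|\le C$, and the second bound gives $n^2\le CN$.

The function $h=a'/a-z'/z=\theta'/(\sin\theta\cos\theta)$ solves $h'=h^2-2ha'/a-2Q$. It is bounded on $x\ge\ell$, since a large value would blow up at finite $x$. So $\theta'\le C\cos\theta$, and $n\theta'^2+n^3\cos^2\theta\le Ce^{-2\delta\ell}\Pi/\Omega^2$. ∎

*Proof of Theorem 4.*

**Step 1. Reduction to one block.** In-plane perturbations within the class are stable. There $A\ge0$ by minimality, and $B\ge D\ge0$.

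For $c>0$ both out-of-plane operators are nonnegative. For $c<0$, the operator $K+Q$ has kernel $z$ and is at least $q/2$ on $z^\perp$, because zero is the second eigenvalue of $K$. Hence $K+q=K+Q+O(\gamma)$ is positive on $z^\perp$. A mode with $\omega\ne0$ has $u\perp z$ and $\langle u,(K+q)u\rangle=\omega^2\langle u,(K+Q)^{-1}u\rangle$, so $\omega^2>0$.

There remains the in-plane block with even first component and odd second component, which contains the displacement of the soliton. In this block $D$ has exactly one nonpositive eigenvalue, by Sturm's theorem. So $B\ge D$ has at most one.

The operator $A$ has a negative direction in this block. Take an even cutoff $\rho$ supported in $I$ and equal to one for $|x|\le\ell-1$. Since $A\phi'=-\Omega^2x\phi$, Lemma 6 gives

$$
\langle\rho\phi',A\rho\phi'\rangle=-\tfrac12\Omega^2\!\int\!\rho^2xn'+\tfrac12\!\int\!\rho'^2|\phi'|^2=-\tfrac12\Omega^2\Big[\int(\mu-n_0)+o(1)\Big]<0. \tag{11}
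$$

**Step 2. Removing the center of mass.** We use Lagrangian displacements, as in hydrodynamic stability theory [15]. Smooth compactly supported perturbations are dense in the form domain, and in this block they can be written as

$$
u=-\xi\phi'-\tfrac12\xi'\phi+\zeta\phi^\perp,\qquad v=S\phi+\chi\phi^\perp. \tag{12}
$$

Here $\xi,\zeta,\chi$ are even and $S$ is odd. All have compact support, since $(n\xi)'=-2\phi\cdot u$ is odd. Put $\eta=\xi'$ and $W=S'-2\theta'\chi$. Integration by parts with Eq. (9) gives

$$
\langle v,Bv\rangle=\tfrac12\!\int\! nW^2+\mathcal B[\chi]+2|c|\!\int\! n^2\chi^2,\qquad
\langle u,v\rangle=\tfrac12\!\int\! n\xi W+\!\int\! n\zeta\chi, \tag{13}
$$

$$
\mathcal B[\chi]=\int n\big[\tfrac12\chi'^2-(2\theta'^2+Q\cos2\theta)\chi^2\big].
$$

To compute $\langle u,Au\rangle$, move the atoms from $x$ to $x+\epsilon\xi$ and replace $\theta$ by $\theta_\epsilon=\theta+\epsilon\zeta$. This curve of states has tangent $u$. With $G=1+\epsilon\eta$, its energy is

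$$
\int\Big\{\frac{(r'-\epsilon r\eta'/2G)^2+n\theta_\epsilon'^2}{2G^2}+\big[V(x+\epsilon\xi)-\mu+q\cos^2\theta_\epsilon\big]n+\frac{n^2(1+\gamma\sin^22\theta_\epsilon)}{2G}\Big\}dx .
$$

Since $\phi$ is stationary, the coefficient of $\epsilon^2$ is $\langle u,Au\rangle$. The term containing $r'$ contributes

$$
\int\Big[\frac{n\eta'^2}{8}-\tfrac34n(\ln r)''\eta^2\Big]=\int\Big[\frac{((n\eta)')^2}{8n}-\tfrac12n(\ln r)''\eta^2\Big].
$$

Collecting the other terms and using Eq. (10), we obtain

$$
\langle u,Au\rangle=\tfrac12\Omega^2\!\int\! n\xi^2+\mathcal A[\eta,\zeta], \tag{14}
$$

$$
\begin{aligned}
\mathcal A=\int\Big[&\frac{((n\eta)')^2}{8n}+\big(\Pi+\tfrac12n\theta'^2\big)\eta^2-2n\theta'\eta\zeta'+\tfrac12n\zeta'^2\\
&-(q\cos2\theta-2\gamma n\cos4\theta)\,n\zeta^2-\gamma n^2\sin4\theta\,\eta\zeta\Big].
\end{aligned}
$$

The terms in $\xi$ and $W$ now form a square, which expresses Kohn's theorem [16]:

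$$
M=\tfrac12\!\int\! n(W-\Omega\xi)^2+2|c|\!\int\! n^2\chi^2+\mathcal R,\qquad
\mathcal R=\mathcal A+\mathcal B-2\Omega\!\int\! n\zeta\chi. \tag{15}
$$

The integrand of $\mathcal R$ is nonnegative outside $I$. Indeed, the second to fourth terms of $\mathcal A$ sum to at least $(\Pi-\frac32n\theta'^2)\eta^2$. By Lemma 6(iii), the last term is bounded in modulus by $\frac12\Pi\eta^2+o(1)n\zeta^2$, and the coefficients of $\zeta^2$ and $\chi^2$ are $(q+o(1))n$.

Hence $\operatorname{ind}M\le\operatorname{ind}\mathcal R_I$. The subscript $I$ restricts the integrals to $I$, with no boundary conditions imposed.

**Step 3. The limiting forms.** The operator $A_0$ annihilates $\phi_0'$, and $a_0a_0'z_0z_0'\le0$. For $u=(\alpha a_0',\beta z_0')$ this gives

$$
\langle u,A_0u\rangle=\int\big[\tfrac12a_0'^2\alpha'^2+\tfrac12z_0'^2\beta'^2+2|a_0a_0'z_0z_0'|(\alpha-\beta)^2\big].
$$

By Eq. (14), $\mathcal A_0\ge0$. Its coefficients become positive constants at infinity, so its essential spectrum is positive and its zero modes decay exponentially. Each zero mode corresponds to $u\propto\phi_0'$, so the kernel is one-dimensional.

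Regard $\mathcal B_0$ as a Sturm–Liouville operator in $L^2(n_0dx)$, with inner product $(\cdot,\cdot)$. Its essential spectrum is $[q,\infty)$. Varying $\chi$ in Eq. (13), without the term in $|c|$, shows that

$$
D_0v=0\quad\Longrightarrow\quad \mathcal B_0\chi=\theta_0'W,\qquad n_0W=\phi_0\cdot v'-\phi_0'\cdot v. \tag{16}
$$

The choice $v=(a_0,0)$ has $W=0$ and gives the zero mode $\chi=\sin\theta_0\cos\theta_0$, which has one node. On even functions, $\mathcal B_0$ is therefore invertible and has index one.

Next take $v=(\sqrt\mu\,[x\tanh\kappa x-1/\kappa],0)$. It satisfies $D_0v=0$ and $n_0W=\mu$. Its $\chi$ is even and decays exponentially, and $S-x\to\mp1/\kappa$ as $x\to\pm\infty$.

Put $\zeta_0^*=\theta_0'/n_0$ and $\Gamma=\int(1/n_0-1/\mu)$. Equation (16) gives $\mathcal B_0^{-1}\zeta_0^*=\chi/\mu$. Since $2\theta_0'\chi=S'-\mu/n_0$,

$$
(\zeta_0^*,\mathcal B_0^{-1}\zeta_0^*)=\frac1{2\mu}\int\Big(S'-\frac\mu{n_0}\Big)=-\frac1{\mu\kappa}-\frac\Gamma2. \tag{17}
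$$

The coefficients of $\mathcal A_I$ and $\mathcal B_I$ converge uniformly to those of the limiting forms, which are coercive far from the origin. A partition of unity at $|x|\sim\ell/2$ therefore transfers these properties to $I$:

- $\mathcal A_I\ge\delta\|\cdot\|_{H^1}^2$ on a subspace of codimension one.
- $\mathcal B_I$ has index one, and its inverse is uniformly bounded from the dual of $H^1(I)$ to $H^1(I)$.

**Step 4. The index of $M$.** Completing the square in $\chi$ gives $\operatorname{ind}\mathcal R_I=1+\operatorname{ind}\mathcal S$, where

$$
\mathcal S[Z]=\mathcal A_I[Z]-\Omega^2(\zeta,\mathcal B_I^{-1}\zeta),\qquad Z=(\eta,\zeta),
$$

and the inner product now has weight $n$ on $I$. We show that $\mathcal S\ge0$.

The choice $\xi=1/n$, $\zeta=\theta'/n$ gives $u=0$ in Eq. (12); it only relabels the atoms. Put $Z^*=((1/n)',\theta'/n)$. For compactly supported $Z$, the polarized form of Eq. (14) yields the exact identity

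$$
\mathcal A(Z^*,Z)=-\tfrac12\Omega^2\!\int\!\xi=\tfrac12\Omega^2\!\int\! x\eta .
$$

On $I$ the same identity holds up to boundary terms. By Lemma 6(ii), these are $O(\Omega^2\ell^2)|Z(\pm\ell)|$. Consequently

$$
|\mathcal S(Z^*,Z)|\le C\Omega^2\ell^2\|Z\|_{H^1(I)},
$$

$$
\mathcal A_I[Z^*]=\tfrac12\Omega^2\!\int_I x\,(1/n)'+O(\Omega^4\ell^4)=-\tfrac12\Omega^2\big(\Gamma+o(1)\big).
$$

By Lemma 6 and the uniform bound on $\mathcal B_I^{-1}$, the pairing $(\zeta^*,\mathcal B_I^{-1}\zeta^*)$ converges to the value in Eq. (17). The terms in $\Gamma$ cancel, leaving

$$
\mathcal S[Z^*]=\Omega^2\Big(\frac1{\mu\kappa}+o(1)\Big). \tag{18}
$$

The form $\mathcal S$ is uniformly coercive on the subspace of codimension one from Step 3. By Eq. (18), that subspace does not contain $Z^*$. For $Z$ in it and real $\alpha$,

$$
\mathcal S[\alpha Z^*+Z]\ge\frac{\alpha^2\Omega^2}{2\mu\kappa}-C|\alpha|\Omega^2\ell^2\|Z\|_{H^1}+\delta\|Z\|_{H^1}^2\ge0,
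$$

because $\Omega^2\ell^4\to0$. Hence $\operatorname{ind}M\le1$.

**Step 5. The sign of $B$.** By Eq. (13), this sign is controlled by $\mathcal B_0+2|c|n_0$, which increases strictly with $|c|$. We locate its zero crossing.

Put $\tau=\operatorname{sech}^2\kappa x$ and $R=\mu/\kappa^2>1$. Substituting $\chi=\tau^{\nu/2}/n_0$ reduces $(\mathcal B_0+2cn_0)\chi=0$ to

$$
-\nu^2+\nu(\nu+1)\tau+\frac{R-(2\nu+6R-1)\tau+2(\nu+1)\tau^2}{R-\tau}+4c(R-\tau)=0 .
$$

For $\nu=(2R-1)/(R-1)$ the fraction equals $1-2(\nu+1)\tau$. The equation then holds identically when

$$
4c=(\nu+1)(\nu-2)=\frac{3R-2}{(R-1)^2},
$$

that is, when $c=c_*$. This solution is positive, so it is the ground state. Thus $\mathcal B_0+2|c|n_0$ has a negative direction for $|c|<c_*$ and is positive definite for $|c|>c_*$.

Suppose $0<c<c_*$, or $c$ is small and negative. Choose a compactly supported even negative direction $\chi$, and let $S$ be the odd primitive of $2\theta'\chi$. Then $W=0$. Since $S$ is bounded, $v$ lies in the form domain, and $\langle v,Bv\rangle<0$ for small $\Omega$. By Step 1, $B$ is invertible with index one. Equation (11), Step 4 and Lemma 5 now give spectral stability.

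Suppose $c>c_*$. The partition of unity on $I$, together with Lemma 6(iii) outside $I$, gives

$$
\langle v,Bv\rangle\ge\tfrac12\int nW^2+\delta\int n\chi^2 .
$$

As $S$ is odd, this implies $B>0$. With Eq. (11), the soliton is exponentially unstable. ∎

## V. Conclusions

The fundamental DBB, DDB and DDD solitons of a trapped spin-1 condensate are unique up to symmetry, and Eq. (3) gives their existence intervals for every trap frequency. The sign of the spin interaction selects the relative phase of the $m_F=\pm1$ components. In the ferromagnetic gas, Eq. (4) decides when the soliton is magnetized.

For antiferromagnetic interactions, the polar phase contains a DBB branch that was absent from the numerical diagram of Ref. [2]. In weak traps this branch is spectrally stable against all perturbations for $c<c_*$, with no windows of oscillatory instability, and it is exponentially unstable for $c>c_*$.

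Some questions remain open. Theorem 4 gives no explicit bound on $\Omega$, so it does not certify a particular value such as $\Omega=0.1$, and it does not decide the case $c=c_*$. We have not shown that the magnetization condition (4) switches only once as $q$ varies. For DDB, DDD and magnetized DBB solitons, Theorem 3 bounds the number of negative directions but does not locate their oscillatory instabilities.

## References

[1] T. M. Bersano et al., Phys. Rev. Lett. **120**, 063202 (2018).

[2] G. C. Katsimiga, S. I. Mistakidis, P. Schmelcher and P. G. Kevrekidis, New J. Phys. **23**, 013015 (2021); arXiv:2008.00475.

[3] I-K. Liu, S.-C. Gou and H. Takeuchi, arXiv:2002.06088.

[4] T. Panagos, A. Romero-Ros, G. C. Katsimiga, P. Schmelcher and P. G. Kevrekidis, arXiv:2606.14231.

[5] L. Lin and I-L. Chern, arXiv:1102.0832 and arXiv:1302.0279.

[6] H. Xu, P. G. Kevrekidis and T. Kapitula, arXiv:1607.04598.

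[7] S. López-Martínez, arXiv:2508.19216.

[8] M. Kowalczyk, J. Mederski and I. Miranda, arXiv:2610.24261.

[9] Th. Busch and J. R. Anglin, Phys. Rev. Lett. **87**, 010401 (2001).

[10] C. Qu, M. Tylutki, S. Stringari and L. P. Pitaevskii, Phys. Rev. A **95**, 033614 (2017).

[11] H. Brezis and L. Oswald, Nonlinear Anal. **10**, 55 (1986).

[12] T. Cazenave and P.-L. Lions, Commun. Math. Phys. **85**, 549 (1982).

[13] D. T. Son and M. A. Stephanov, Phys. Rev. A **65**, 063621 (2002).

[14] A. Usui and H. Takeuchi, Phys. Rev. A **91**, 063635 (2015); K. Ihara and K. Kasamatsu, Phys. Rev. A **100**, 013630 (2019).

[15] E. Frieman and M. Rotenberg, Rev. Mod. Phys. **32**, 898 (1960).

[16] W. Kohn, Phys. Rev. **123**, 1242 (1961); J. F. Dobson, Phys. Rev. Lett. **73**, 2244 (1994).
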